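\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label={\normalfont (\roman*)}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\renewcommand{\subset}{\subseteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainresult}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Edge-connectivity and balanced orientations]{Edge-connectivity and balanced orientations\\ of infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every $k$-edge-connected graph has an orientation in which every cut, finite or infinite, has a proportion of at least $\frac12-O(\frac1k)$ of its edges directed each way.
\end{abstract}

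\maketitle

\section{Introduction}

\noindent The theory of nowhere-zero flows asks, in effect, how evenly the cuts of a finite graph can be oriented.
Given $0<\alpha\le\frac12$, call an orientation \emph{$\alpha$-balanced} if every cut $F$ has at least $\alpha\abs{F}$ edges in each of its two directions.
By Hoffman's circulation theorem~\cite{Hoffman}, a finite graph has a $\frac1r$-balanced orientation if and only if it has a nowhere-zero circular $r$-flow.
So Seymour's $6$-flow theorem~\cite{Seymour} says that every finite $2$-edge-connected graph has a $\frac16$-balanced orientation.
The $(2+\varepsilon)$-flow conjecture of Goddyn and Seymour, proved by Thomassen~\cite{Th12}, says that $\alpha$ can be taken arbitrarily close to $\frac12$ once the edge-connectivity is large enough.
For quantitative versions see~\cite{Jafari,LTWZ}.

The definition makes sense for infinite graphs too, if we read $\alpha\kappa$ as $\kappa$ for infinite cardinals~$\kappa$.
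Compactness then yields orientations which behave well on all the finite cuts, but it says nothing about the infinite ones.
If we direct the edges of the grid $\Z^2$ upwards and to the right, for example, then every finite cut is perfectly balanced while the cut between the lower and the upper half-plane is crossed in one direction only.
Thomassen~\cite[p.~618]{Th16} raised the problem of extending the two finite theorems to infinite graphs.
In our paraphrase:
\begin{enumerate}[label={\normalfont (P\arabic*)}]
\item\label{P1} Is there an $\alpha>0$ such that every $2$-edge-connected graph has an $\alpha$-balanced orientation?
\item\label{P2} Is there for every $\alpha<\frac12$ a $k\in\N$ such that every $k$-edge-connected graph has an $\alpha$-balanced orientation?
\end{enumerate}
In this paper we answer both questions in the affirmative, for graphs of any cardinality.
The main result is the answer to~\ref{P2}:

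\begin{mainresult}\label{thm:main}
There is a constant $c$ such that, for every integer $k>2c$, every $k$-edge-connected graph has a $\big(\frac12-\frac ck\big)$-balanced orientation.
\end{mainresult}

\noindent The order $1/k$ of the error term is best possible, as any vertex of odd degree $k$ shows.
For~\ref{P1} we obtain an explicit constant:

\begin{mainresult}\label{thm:bridgeless}
Every $2$-edge-connected graph has a $\frac1{18}$-balanced orientation.
\end{mainresult}

\noindent One cannot hope to transfer the finite constants graph by graph.
There is a cubic graph (see Example~\ref{ex:cube}) which has an orientation that is $\frac13$-balanced on all finite cuts, but which has no $\frac13$-balanced orientation.

Balancing the infinite cuts as well amounts to asking for a flow that is made up of finite cycles:

\begin{mainresult}\label{thm:cycles}
Let $D$ be an orientation of any graph, and let $1\le p\le q$ be integers.
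Then the following are equivalent:
\begin{enumerate}
\item $D$ is $\frac{p}{p+q}$-balanced;
\item $D$ has a family of directed cycles such that every edge lies in at least $p$ and at most $q$ members of the family.
\end{enumerate}
\end{mainresult}

\noindent This is a short deduction from a theorem of Jo\'o~\cite{Joo}.
Together with Theorem~\ref{thm:main} it shows that every graph of edge-connectivity at least $c(4p+2)$ has an orientation in which some family of directed cycles covers every edge $p$ or $p+1$ times.
For $p=1$, this is a weak $3$-flow theorem for infinite graphs.

Previously, infinite cuts could be balanced only together with weaker conditions on the finite cuts, or in special graphs.
Nash-Williams' cycle decomposition theorem~\cite{NW} settles the case of graphs without finite odd cuts.
Thomassen~\cite[Theorem~11]{Th16} found strongly connected orientations of $2$-edge-connected graphs in which every infinite cut has infinitely many edges in both directions; see~\cite{Th17} for a related theorem on undirected cycle covers.
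Very recently, Assem, Mahmoud and Miraftab~\cite{AMM} proved Nash-Williams' orientation conjectures, and they showed for countable graphs that Thomassen's orientations can be chosen well-balanced.
A well-balanced orientation, however, only guarantees half the local edge-connectivity in each direction of a cut, and no fixed proportion of a large cut.

To prove Theorem~\ref{thm:main} it would be natural to reserve one spanning subgraph for the infinite cuts and another for the finite cuts.
This is impossible: Aharoni and Thomassen~\cite{AT} constructed graphs of arbitrarily large finite edge-connectivity without two edge-disjoint connected spanning subgraphs.
Instead, we use the nested set of efficient bonds of Elbracht, Kurkofka and Teegen~\cite{EKT} to cut the graph recursively into regions.
Efficiency ensures that every region keeps half of the original edge-connectivity, however deep in the recursion it lies.
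Hence every region contains a finite closed trail through all its boundary vertices.
Directing these trails will balance the infinite cuts, and it costs nothing on the finite cuts.

Several ideas in this proof are due to others.
Decompositions along minimum cuts towards ends were introduced by Thomassen~\cite{Th16}, and Lehner~\cite{Lehner} showed that the sides of minimum cuts are highly connected.
The idea of controlling infinite cuts by a tree of finite strongly connected `cores' is from~\cite{AMM}, where it builds on a counting argument in~\cite{Th16}.
The edges outside our cores are oriented by a variant of Goddyn's argument~\cite{Goddyn} that thin trees give nearly balanced orientations.
For this last step, Theorem~\ref{thm:main} relies on the strong thin tree theorem, which was proved in the recent preprint~\cite{Thin}.
Nothing else in this paper depends on that preprint, and without it we still get arbitrarily close to $\alpha=\frac14$ (Proposition~\ref{prop:quarter}).

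Section~\ref{sec:tools} collects terminology and tools, and reduces our problems to locally finite graphs.
We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and Theorem~\ref{thm:bridgeless} in Section~\ref{sec:bridgeless}.
Section~\ref{sec:cycles} contains the proof of Theorem~\ref{thm:cycles} and the example.

\section{Tools and terminology}\label{sec:tools}

\noindent For graph-theoretic terms not defined here see~\cite{Diestel}.
Graphs may have parallel edges but, unless we say otherwise, no loops.
Paths, cycles and closed trails are finite, and two parallel edges form a cycle.
A graph is \emph{countable} if it has countably many vertices and edges.

\subsection{Cuts and flows}

Let $G=(V,E)$ be a graph.
For $X\subset V$ we write $\delta(X)$ for the set of edges with exactly one endvertex in~$X$, and we put $d(X):=\abs{\delta(X)}$.
If $\emptyset\neq X\neq V$, then $\delta(X)$ is a \emph{cut} with \emph{sides} $X$ and $V\setminus X$.
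A \emph{bond} is a minimal non-empty cut.
The graph $G$ is \emph{$k$-edge-connected} if $\abs{V}\ge2$ and every cut has at least $k$ edges.
Given an orientation, $d^+(X)$ and $d^-(X)$ denote the cardinalities of the sets of edges leaving and entering~$X$.
Thus, the orientation is $\alpha$-balanced if and only if $d^+(X)\ge\alpha\, d(X)$ for all $X\subset V$.

Our compactness arguments all use the same finite graphs.
Given finitely many finite cuts of~$G$, identify two vertices whenever none of these cuts separates them, and delete all loops.
The resulting \emph{finite quotient} of $G$ is a finite graph.
The given cuts are cuts of it, and all its cuts are cuts of~$G$.
In particular, it is $k$-edge-connected if $G$ is.

A \emph{flow} on $G$ assigns an integer to each direction of each edge, opposite integers to opposite directions, so that the values across every finite cut sum to zero.
Flows with values in $\Z_3$ are defined in the same way.
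A nowhere-zero flow \emph{induces} the orientation in which all its values are positive.
If these values lie between $p$ and~$q$, then every finite cut satisfies $p\,d^-(X)\le q\,d^+(X)$, that is,
\begin{equation}\label{eq:flow}
d^+(X)\ge \tfrac{p}{p+q}\,d(X).
\end{equation}
In particular, on a finite connected graph the induced orientation is strongly connected.

\subsection{Key tools}

An end $\omega$ of $G$ \emph{lives in} a set $X\subset V$ if every ray in $\omega$ has a tail in~$G[X]$.
If $\delta(X)$ is finite, then $\omega$ lives either in $X$ or in $V\setminus X$.
Two cuts are \emph{nested} if some side of the one is included in some side of the other.

The main result of~\cite{EKT} says that every connected graph has a nested set of bonds which efficiently distinguishes all its edge-blocks.
In a locally finite graph, every vertex and every end is an edge-block on its own.
So the result includes the following statement; parallel edges are dealt with by subdividing them.

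\begin{theorem}[{\cite[Theorem~1]{EKT}}]\label{thm:nested}
Every connected locally finite graph has a set $N$ of pairwise nested finite cuts such that, for every vertex $r$ and every end~$\omega$, some cut in $N$ separates $r$ from $\omega$ and has minimum size among all the cuts that do.
\end{theorem}

Thomassen proved that every $4m$-edge-connected graph contains an immersion of a finite $2m$-edge-connected Eulerian graph whose vertices include any given finite vertex set.
We need only the case $m=1$, in which the paths of the immersion combine to a closed trail:

\begin{theorem}[{\cite[Theorem~4]{Th16}}]\label{thm:trail}
In a locally finite $4$-edge-connected graph, every finite set of vertices lies on a closed trail.
\end{theorem}

Our third tool is the strong thin tree theorem:

\begin{theorem}[\cite{Thin}]\label{thm:thin}
There is a constant $C$ such that every finite $k$-edge-connected graph, for $k\ge1$, has a spanning tree $T$ with $\abs{E(T)\cap F}\le\frac Ck\abs{F}$ for every cut~$F$.
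\end{theorem}

\subsection{Reduction to locally finite graphs}

The following lemma uses two well-known reductions; compare~\cite{AMM,Th16}.
For the second we need Laviolette's theorem on bond-faithful decompositions:

\begin{theorem}[\cite{Laviolette}]\label{thm:Lav}
The edge set of every graph $G$ can be partitioned into countable connected subgraphs $G_i$ such that every finite bond of any $G_i$ is a bond of~$G$.
\end{theorem}

\begin{lemma}\label{lem:reduction}
Let $k\ge2$ and $0<\alpha\le\frac12$.
If every locally finite $k$-edge-connected graph has an $\alpha$-balanced orientation, then so does every $k$-edge-connected graph.
\end{lemma}

\begin{proof}
First let $G$ be countable and $k$-edge-connected.
Replace every vertex $v$ of infinite degree with a ray $R_v$ whose edges all have multiplicity~$k$, and attach the edges at $v$ to distinct vertices of~$R_v$.
The resulting graph $G'$ is locally finite.
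A cut of $G'$ that splits some $R_v$ has at least $k$ edges, and the other cuts of $G'$ are precisely the cuts of~$G$.
Hence $G'$ is $k$-edge-connected, and every $\alpha$-balanced orientation of $G'$ restricts to one of~$G$.

Now let $G$ be any $k$-edge-connected graph, and decompose it into graphs $G_i$ as in Theorem~\ref{thm:Lav}, each with at least one edge.
Every finite cut of $G_i$ includes a bond of $G_i$, which is a bond of~$G$.
So $G_i$ is $k$-edge-connected and has an $\alpha$-balanced orientation.
Together, these orient~$G$.
For $X\subset V(G)$, write $d_i$ and $d_i^+$ for the contributions of $G_i$ to $d(X)$ and $d^+(X)$.
Then $d_i^+\ge\alpha d_i$ for all~$i$.
If $d(X)$ is finite, summing over $i$ gives $d^+(X)\ge\alpha\,d(X)$.
If $d(X)$ is infinite, summing the inequalities $d_i\le\lceil1/\alpha\rceil\, d_i^+$ gives $d^+(X)=d(X)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

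\noindent Let $k\ge8$, and let $G=(V,E)$ be a locally finite $k$-edge-connected graph.
Our plan is to find disjoint closed trails in $G$ such that, once they are directed, only the finite cuts need any further attention.
We start by extracting highly connected subgraphs from Theorem~\ref{thm:nested}.

\begin{lemma}\label{lem:partition}
Let $W\subsetneq V$ be such that $\delta(W)$ is finite.
Then there are finitely many disjoint sets $X_1,\ldots,X_n\subset W$ such that
\begin{enumerate}
\item every $\delta(X_i)$ is finite and every $G[X_i]$ is $\lceil k/2\rceil$-edge-connected;
\item $W\setminus(X_1\cup\cdots\cup X_n)$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
If $W$ is finite, we take $n=0$.
Otherwise, let $G'$ arise from $G$ by identifying $V\setminus W$ to a single vertex~$r$.
Then $G'$ is connected and locally finite, and every subset of $W$ induces the same cut in $G'$ as in~$G$.
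Apply Theorem~\ref{thm:nested} to~$G'$.
For every end $\omega$ of~$G'$, pick a cut in $N$ that separates $r$ from $\omega$ with minimum size, and let $X_\omega\subset W$ be its side in which $\omega$ lives.

The ends that live in $X_\omega$ form an open neighbourhood of $\omega$ in the compact end space of~$G'$.
So there are finitely many of the sets $X_\omega$ such that every end lives in one of them.
Let $X_1,\ldots,X_n$ be the inclusionwise maximal sets among these.
Since their cuts are nested and none of them contains~$r$, they are pairwise disjoint.

The set $Y:=W\setminus(X_1\cup\cdots\cup X_n)$ has finite $\delta(Y)$, so $G'[Y]$ has only finitely many components.
If $Y$ were infinite, one of these would contain a ray, and the end of this ray would live in no~$X_i$.
This proves~(ii).

For~(i), let $X=X_\omega$ be one of the~$X_i$, and consider a partition of $X$ into non-empty sets $A$ and $B$ with only a finite number $m$ of $A$--$B$ edges.
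Then $\delta(A)$ and $\delta(B)$ are finite, so we may assume that $\omega$ lives in~$A$.
Now $\delta(A)$ separates $r$ from~$\omega$, and hence $d(A)\ge d(X)$ by the minimality of $\delta(X)$.
As $d(B)\ge k$, we obtain
\[
2m=d(A)+d(B)-d(X)\ge k.\qedhere
\]
\end{proof}

Next, we recursively define a rooted tree of vertex sets, the \emph{regions}, and for every region $X$ a closed trail $K_X\subset G[X]$, its \emph{core}.
The root is the region~$V$, and its core consists of a single vertex~$v_0$.
Every other region $X$ will have finite $\delta(X)$ and induce a $4$-edge-connected subgraph.
By Theorem~\ref{thm:trail} we can then choose $K_X$ so that
\begin{equation}\label{eq:core}
\text{$K_X$ contains every vertex of $X$ that is incident with an edge in $\delta(X)$.}
\end{equation}
Once $K_X$ has been chosen, the \emph{children} of $X$ are the sets that Lemma~\ref{lem:partition} provides for $W:=X\setminus V(K_X)$.
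Note that we apply the lemma in $G$, not in~$G[X]$.
So the children induce $\lceil k/2\rceil$-edge-connected subgraphs whatever their depth, and the recursion can go on.

The cores are pairwise disjoint.
Every path from $v_0$ to a child of $X$ meets $K_X$ before it reaches that child.
By induction, the regions of depth $n$ therefore have distance at least $n$ from~$v_0$.
Hence for every edge there is a unique smallest region that contains both its endvertices; we say that this region \emph{owns} the edge.
By Lemma~\ref{lem:partition} and local finiteness, every region owns only finitely many edges.

The purpose of the cores is expressed by the next lemma, which is modelled on~\cite{AMM}.

\begin{lemma}\label{lem:infinite}
Suppose that $G$ is oriented so that every core is strongly connected and every finite cut has an edge in each direction.
Then every infinite cut has infinitely many edges in each direction.
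\end{lemma}

\begin{proof}
For every region $X$, we define a finite subgraph $B_X\subset G$.
Its vertices are the vertices of $X$ that lie in no child of~$X$, together with the vertices of the cores of the children.
Its edges are the edges owned by~$X$, together with the edges of the cores of the children.
By~\eqref{eq:core}, applied to the children, both endvertices of every edge owned by $X$ do lie in~$B_X$.

We claim that $B_X$ is strongly connected.
If not, then no edge of $B_X$ leaves some set $Y$ with $\emptyset\ne Y\subsetneq V(B_X)$.
Each of the cores in $B_X$ is strongly connected, so it lies either inside $Y$ or outside~$Y$.
Extend $Y$ to a set $Y'\subset V$ by adding every child of $X$ whose core lies in~$Y$, and by adding $V\setminus X$ if $K_X$ lies in~$Y$.
Then $Y'\cap V(B_X)=Y$.
No edge inside a child of $X$ or inside $V\setminus X$ lies in $\delta(Y')$, and by~\eqref{eq:core} no edge of $\delta(X)$ does.
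Hence $\delta(Y')$ consists of edges owned by~$X$.
It is therefore a finite cut, and no edge leaves~$Y'$, contrary to our assumption.

Now let $F$ be an infinite cut.
Every edge lies in the finite graph $B_X$ of its owner~$X$, so $F$ contains edges of infinitely many of the graphs~$B_X$.
By our claim, each of these has an edge in each direction of~$F$.
And every edge lies in at most two of them, those of its owner and of the parent of its owner.
So $F$ has infinitely many edges in each direction.
\end{proof}

It remains to orient the edges outside the cores.
They need not form a highly connected graph, or even a connected one, since a core may include an entire cut of~$G$.
We therefore measure their imbalance against the cuts of the whole graph.
Let $C$ be the constant from Theorem~\ref{thm:thin}.

\begin{lemma}\label{lem:finite}
Every set $R$ of edges of $G$ has an orientation such that, in every finite cut $F$ of~$G$, the numbers of edges of $R$ in the two directions differ by at most $\frac Ck\abs{F}$.
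\end{lemma}

\begin{proof}
The condition for one cut involves only finitely many edges.
By compactness it suffices to satisfy finitely many of these conditions, so it suffices to prove the lemma for a finite quotient $H$ of~$G$ and a set $R\subset E(H)$.

Let $T$ be a spanning tree of $H$ as in Theorem~\ref{thm:thin}.
The graph $(V(H),R)$ has an even number of vertices of odd degree.
Join them in pairs by paths in~$T$, and let $J\subset E(T)$ be the set of edges that lie on an odd number of these paths.
Let $J'$ consist of one new parallel copy of every edge in~$J$.
Then all degrees in $(V(H),R\cup J')$ are even.
So this graph decomposes into cycles, and we direct each of them cyclically.
Every cut is now crossed equally often in its two directions.
Deleting $J'$ creates a difference of at most $\abs{J\cap F}\le\frac Ck\abs{F}$ in any cut $F$ of~$H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
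Put $c:=\max\{C/2,4\}$ and let $k>2c$.
By Lemma~\ref{lem:reduction} it suffices to orient a locally finite $k$-edge-connected graph~$G$.
Since $k\ge8$, we can construct regions and cores as above.
Direct every core along its closed trail, and orient the set $R$ of all other edges as in Lemma~\ref{lem:finite}.

Every core crosses every cut equally often in its two directions.
So for every finite cut $\delta(X)$ we have $\abs{d^+(X)-d^-(X)}\le\frac Ck\, d(X)$, and hence
\[
d^+(X)\ge\Big(\frac12-\frac ck\Big)\,d(X)>0.
\]
As the cores are strongly connected, Lemma~\ref{lem:infinite} shows that every infinite cut has infinitely many edges in each direction.
Since $G$ is countable, this completes the proof.
\end{proof}

Without Theorem~\ref{thm:thin}, the same cores give a weaker but explicit bound:

\begin{proposition}\label{prop:quarter}
For every integer $p\ge1$, every $\max\{6p,8\}$-edge-connected graph has a $\frac{p}{4p+2}$-balanced orientation.
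\end{proposition}

\begin{proof}
Again we may assume that our graph $G$ is locally finite.
By~\cite{LTWZ}, every finite $6p$-edge-connected graph has a flow whose absolute values all lie in $\{p,p+1\}$.
By compactness, $G$ has such a flow $\varphi$ too.
Let $\chi$ be the flow that sends one unit around every core and vanishes elsewhere.
The absolute values of $\varphi+(2p+1)\chi$ lie between $p$ and $3p+2$, and the orientation it induces directs every core along its closed trail.
Now apply~\eqref{eq:flow} and Lemma~\ref{lem:infinite}.
\end{proof}

\section{Bridgeless graphs}\label{sec:bridgeless}

\noindent In a graph that is merely $2$-edge-connected we cannot expect to find closed trails as cores.
We use the `piece tree' of Assem, Mahmoud and Miraftab~\cite{AMM} instead, and give its even and its odd levels flows of different sizes.
For completeness, we include its construction.

Let $G$ be a countable $2$-edge-connected graph, and enumerate its edges.
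We recursively define a rooted tree of $2$-edge-connected subgraphs of~$G$, the \emph{pieces}, each with a finite set of \emph{terminals}.
The root is $G$, with no terminals.
Given a piece~$Z$, choose as its \emph{core} a finite $2$-edge-connected subgraph $K_Z\subset Z$ that contains the terminals and the first edge of~$Z$.
(Take any finite connected subgraph containing these, and add a cycle through each of its edges.)

Let $L_Z$ be the set of bridges of $Z-E(K_Z)$; we call them the \emph{links} of~$Z$.
As $Z$ is $2$-edge-connected, every component of $Z-E(K_Z)$ meets~$K_Z$, and every link separates two vertices of $K_Z$ in such a component.
Hence $L_Z$ is finite, and $Z-E(K_Z)-L_Z$ has only finitely many components.
Those with at least one edge are $2$-edge-connected, and they are the \emph{children} of~$Z$.
The terminals of a child are its vertices that lie in $K_Z$ or are incident with a link of~$Z$.
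Since every core contains the first edge of its piece, the sets $E(K_Z)$ and~$L_Z$, for all pieces~$Z$, partition~$E(G)$.

Let $B_Z$ be the finite graph formed by~$K_Z$, the links of~$Z$, and the cores of the children of~$Z$.

\begin{lemma}\label{lem:BZ}
For every piece~$Z$, the graph $B_Z$ is $2$-edge-connected, and it has a flow with absolute values at most $2$ that is non-zero on all the links of~$Z$.
\end{lemma}

\begin{proof}
A cut of $B_Z$ with at most one edge splits none of the cores in~$B_Z$, as these are $2$-edge-connected.
By adding every child of $Z$ to the side which contains its core, and hence its terminals, we would turn it into a cut of $Z$ with the same edges.
So there is no such cut.

Let $H$ arise from $B_Z$ by contracting all the edges of its cores, this time keeping loops, and let $r$ be the vertex of $H$ that contains~$K_Z$.
The edges of $H$ are the links of~$Z$.
The graph $H$ is bridgeless, and $H-r$ is a forest because the links are bridges of $Z-E(K_Z)$.

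We show by induction on the number of vertices that every finite graph $H$ with these two properties has a nowhere-zero $\Z_3$-flow.
This is clear if $r$ is the only vertex.
Otherwise let $x$ be a vertex of degree at most one in $H-r$.
As $H$ is bridgeless and connected, there is at least one edge between $x$ and~$r$.
Contract all the $x$--$r$ edges, and apply the induction hypothesis.
If there is just one $x$--$r$ edge, then $x$ has degree two in~$H$, and we extend the flow by passing on the value of the other edge at~$x$.
If there are two or more, then the flow extends because every element of $\Z_3$ is a sum of any given number $m\ge2$ of non-zero elements.

Our $\Z_3$-flow on $H$ extends over the contracted connected subgraphs to a $\Z_3$-flow on~$B_Z$, possibly with zeros on the cores.
By a theorem of Tutte~\cite{Tutte}, every $\Z_3$-flow on a finite graph is congruent modulo~$3$ to an integer flow with absolute values at most~$2$.
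\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bridgeless}]
By Lemma~\ref{lem:reduction} we may assume that $G$ is countable, so the above construction applies.
Call a piece \emph{even} or \emph{odd} according to its depth.
The graphs $B_Z$ of the even pieces are pairwise edge-disjoint, and so are those of the odd pieces.
The former cover all the edges of $G$ except the links of the odd pieces.

For every even piece~$Z$, Seymour's theorem~\cite{Seymour} provides a nowhere-zero flow $\psi_Z$ on $B_Z$ with absolute values at most~$5$.
For every odd piece~$Z$, let $\varphi_Z$ be a flow on $B_Z$ as in Lemma~\ref{lem:BZ}.
Extend all these flows to $G$ by zero, and put
\[
f:=3\sum_{Z\text{ even}}\psi_Z+\sum_{Z\text{ odd}}\varphi_Z.
\]
On every edge, each of the two sums has at most one non-zero term, so $f$ is a flow on~$G$.
On the edges of $B_Z$ for an even piece~$Z$, the flow $f$ has the same sign as~$\psi_Z$, and $1\le\abs{f}\le17$.
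On the links of an odd piece~$Z$ we have $f=\varphi_Z$, so $1\le\abs{f}\le2$.
Consider the orientation that $f$ induces.
By~\eqref{eq:flow}, every finite cut has at least $\frac1{18}$ of its edges in each direction.

Let $F$ be an infinite cut.
For every even piece~$Z$, the graph $B_Z$ is oriented as by~$\psi_Z$, and hence strongly connected.
So we are done if $F$ contains edges of $B_Z$ for infinitely many even pieces~$Z$.
If not, then $F$ contains only finitely many edges of cores, and it contains links of infinitely many odd pieces.
Thus there are infinitely many odd pieces $Z$ for which $F\cap E(B_Z)$ is a non-empty set of links of~$Z$.
On these links, $f$ agrees with $\varphi_Z$, whose values across $F$ sum to zero.
So each of these pieces contributes an edge in each direction of~$F$.
\end{proof}

\section{Balanced orientations and directed cycles}\label{sec:cycles}

\noindent Theorem~\ref{thm:cycles} is a consequence of the following result of Jo\'o:

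\begin{theorem}[\cite{Joo}]\label{thm:Joo}
The edge set of a digraph of any cardinality can be partitioned into directed cycles if and only if $d^+(X)=d^-(X)$ for every vertex set~$X$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Note that (i) holds if and only if $p\,d^-(X)\le q\,d^+(X)$ for all vertex sets~$X$, where the products are products of cardinals.

(ii)$\to$(i)
Every directed cycle enters $X$ exactly as often as it leaves~$X$.
Summed over the family, the number of entries is at least $p\,d^-(X)$, and the number of exits is at most $q\,d^+(X)$.

(i)$\to$(ii)
By Hoffman's theorem~\cite{Hoffman}, a finite digraph satisfying~(i) has an integer flow whose values along its directed edges lie between $p$ and~$q$.
This applies to all the finite quotients of~$D$.
By compactness, $D$ has such a flow $f$ too.
Replace every directed edge $e$ with $f(e)$ parallel copies.
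In the resulting digraph, $d^+(X)=d^-(X)$ holds for the finite cuts because $f$ is a flow, and for the infinite cuts by~(i).
The directed cycles provided by Theorem~\ref{thm:Joo} give rise to a family of directed cycles in $D$ that covers every edge $e$ exactly $f(e)$ times.
\end{proof}

\subsection{Finite cuts are not enough}

We finish by showing that the infinite cuts can lower the best value of $\alpha$ for a given graph.
The construction is in the spirit of~\cite{AT}.

\begin{example}\label{ex:cube}
Let $Q$ be the $3$-dimensional cube, let $O$ be the $6$-cycle obtained from $Q$ by deleting two antipodal vertices, and fix an edge $e=uv$ of~$O$.
Call the six edges of $Q$ outside $O$ its \emph{spokes}.
To \emph{insert} $Q$ into an edge $xy$ means to delete $xy$ and add a new copy of $Q-e$ together with the edges $xu$ and~$vy$.
Put $G_0:=Q$, and obtain $G_{n+1}$ from $G_n$ by inserting $Q$ into every spoke of every copy added in the previous step.
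Let $G$ consist of all the vertices of the graphs $G_n$ and all their edges that are never deleted.
Then $G$ is cubic and $2$-edge-connected.
Every inserted copy, together with all the copies inserted into it later, induces a connected subgraph of $G$ that sends exactly two edges to the rest of~$G$.

As $Q$ is cubic and bipartite, it has a flow with absolute values $1$ and~$2$.
By symmetry, we may prescribe its value on $e$ as any of $\pm1,\pm2$.
So such a flow on $G_n$ extends to one on~$G_{n+1}$.
Every finite cut of $G$ is a cut of $G_n$ for all large~$n$, so in the limit we obtain a flow on~$G$.
By~\eqref{eq:flow}, the orientation it induces is $\frac13$-balanced on all finite cuts.

Now suppose that $G$ has a $\frac13$-balanced orientation.
By Theorem~\ref{thm:cycles} it contains a directed cycle.
Among the copies of $Q$ that this cycle meets, consider one that was added last.
The cycle traverses the entire path $O-e$ of this copy, or it equals $O$ if the copy is~$G_0$.
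Every cut of size two has one edge in each direction.
So the orientation of $G$ defines an orientation of our copy of~$Q$, including its deleted edges, in which $O$ is a directed cycle.
This orientation is $\frac13$-balanced, because every cut of $Q$ corresponds to a finite cut of $G$ with the same numbers of edges in its two directions.

Let $z$ be a vertex of $Q$ outside~$O$.
Reversing all edges if necessary, we may assume that two edges leave $z$ and one edge $wz$ enters it.
Since $w$ lies on the directed cycle~$O$, three edges leave $\{w,z\}$ and only one enters it.
But $1<\frac13\cdot4$, a contradiction.
\end{example}

We do not know whether the constant $\frac1{18}$ in Theorem~\ref{thm:bridgeless} can be raised to Seymour's~$\frac16$.

\end{document}
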